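\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Localization and rational fourfolds]{Virtual localization and transcendental \\ lattices of rational fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\NS}{\mathrm{NS}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}
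\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
Gu\'er\'e recently showed that the transcendental lattice of a rational cubic, Gushel--Mukai or Verra fourfold is, up to a twist, that of a projective K3 surface.
We give a short proof, valid for every rational fourfold with $h^{3,1}=1$.
It does not use the quantum product, Iritani's decomposition theorem, atoms, or the degeneration formula.
The blow-up formula that we need follows from the virtual localization of one vanishing integral, by induction on the degree of curves.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}
Since Hassett's work \cite{Hassett}, a rational cubic fourfold has been expected to have an associated K3 surface.
Katzarkov--Kontsevich--Pantev--Yu \cite{KKPY} proved that the very general cubic is irrational, by means of their theory of atoms, which rests on Iritani's decomposition theorem for the quantum cohomology of a blow-up \cite{Iritani}.
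The same tools produce the expected K3 surface at the level of $\QQ$-Hodge structures \cite{JG,BMP}.
Building on a preprint of OpenAI \cite{OpenAI}, Gu\'er\'e \cite{Guere} then obtained it over $\ZZ$.

The difficulty is the following.
Along a weak factorization from $\PP^4$ to a fourfold $X$, each step adds or removes an orthogonal summand $T_Z(-1)$ of the transcendental lattice, where $Z$ is the center.
One would like the lattice of a surface to be removed whole or not at all.
Kulikov \cite{Kulikov} proposed to deduce this from the indecomposability of such lattices, but they can decompose \cite{ABB}.
The remedy found in \cite{OpenAI} is an algebra $G_X$ of Gromov--Witten operators on transcendental cohomology, which satisfies
\[
G_{\mathrm{Bl}_Z Y}=G_Y\oplus\QQ\, e_Z,
\]
where $e_Z$ is the projector onto the new summand.

We know of two proofs of this blow-up formula.
According to the account in \cite{Guere}, the one in \cite[Theorem 3.3]{OpenAI} combines the degeneration formula with a recursion on five indices.
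The one in \cite{Guere} starts from Iritani's theorem, and analyzes his isomorphism through a Birkhoff factorization and a Mellin--Barnes integral.
Gu\'er\'e mentions virtual localization as a third possibility, which he expects to be of comparable complexity.

We show that localization gives a short proof, provided that the usual master space $\mathrm{Bl}_{Z\times 0}(Y\times\PP^1)$ is twisted by a line bundle.
The twist can be chosen to make the normal bundle of either $Y$ or $\mathrm{Bl}_ZY$ nef.
An equivariant integral then vanishes for degree reasons.
Localizing it expresses each operator of the chosen fourfold in terms of its operators of lower degree and the operators of the other fourfold.
The remaining factors never have to be computed, because their supports force them to be multiples of the two obvious projectors.
The only Gromov--Witten invariant that we evaluate is that of a fiber of the exceptional divisor.
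Together with weak factorization and the classical theory of surfaces, this gives:

\begin{thm*}[see Theorem \ref{main}]
Let $X$ be a rational smooth complex projective fourfold with $h^{3,1}(X)=1$, for instance a rational cubic, Gushel--Mukai or Verra fourfold.
There are a projective K3 surface $\Sigma$ and a Hodge isometry of integral transcendental lattices
\[
T_X\simeq T_\Sigma(-1).
\]
\end{thm*}

For the three named families this is \cite[Theorem 27]{Guere}, with one necessary correction.
The isometry is displayed there between the primitive (or vanishing) lattice of $X$ and all of $H^2(\Sigma,\ZZ)(-1)$, and this cannot hold literally.
The latter lattice is unimodular of rank $22$, while the former has discriminant $3$ for a cubic, discriminant $4$ for a Gushel--Mukai fourfold, and rank $21$ for a Verra fourfold.
The integral isometry that is proved and applied in \cite{Guere} is the one above.
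We also deduce the correct statement about the primitive cohomology of a cubic, and recover Gu\'er\'e's application:

\begin{thm*}[see Corollaries \ref{hassett} and \ref{verra}]
Every rational smooth cubic fourfold has an associated polarized K3 surface in the sense of Hassett.
The very general Verra fourfold is not rational.
\end{thm*}

Several ideas below come from earlier work.
Our algebra is a variant of the one in \cite{OpenAI}, and its use along a weak factorization follows \cite{OpenAI,Guere}.
Twisting a master space so that an integral of too small a degree yields a recursion is Fan's method for projective bundles \cite{Fan}.
Localization on the untwisted deformation to the normal cone is used by Fan--Lee \cite{FanLee} for hypersurfaces, and by Lee--Yun \cite{LeeYun} for blow-ups under positivity conditions.
The passage from a surface with $p_g=1$ to a K3 surface is a theorem of Morrison \cite{Morrison}, of which we include a proof.
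Related consequences of the integral decomposition, including associated K3 surfaces for cubics, are drawn in \cite{Report,Fay}.
Our contribution is the proof of the blow-up formula in Section \ref{sec:loc}.

\section{Gromov--Witten operators}
Varieties are smooth, connected and projective over $\CC$.
Cohomology has rational coefficients unless we indicate otherwise, and integral cohomology is taken modulo torsion.
The twist $(-1)$ raises Hodge types by $(1,1)$ and changes the sign of the intersection form.
\emph{All fourfolds are assumed to have $h^{2,0}=0$.}
This condition is birationally invariant, so it holds for rational fourfolds.

\subsection{Transcendental cohomology}
\begin{dfn}
For a variety $V$, let $T_{V,\QQ}\subset H^{\mathrm{even}}(V)$ be the orthogonal complement of the Hodge classes for the Poincar\'e pairing $(\cdot,\cdot)$.
Its integral classes form the \emph{transcendental lattice} $T_V$.
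\end{dfn}

The pairing is non-degenerate on $T_{V,\QQ}$.
An algebraic correspondence from $V$ to $V'$ maps $T_{V,\QQ}$ to $T_{V',\QQ}$, because its transpose preserves Hodge classes.
For a point or a curve we have $T_V=0$.
For a surface or a fourfold, $T_V$ lies in the middle cohomology, since the other even degrees consist of Hodge classes.
A surface has $T_V\neq0$ exactly when $p_g(V)>0$.

Let $W$ be a fourfold, $\beta\in H_2(W,\QQ)$ and $n\geq2$.
We write $\Mb_{0,n}(W,\beta)$ for the stack of genus-zero stable maps, $\pi$ for the projection from its universal curve, and $f$ for the universal map.
Its virtual class \cite{Behrend,BF} is an algebraic cycle class of dimension $\dim W-3+n+c_1(W)\cdot\beta$.

\begin{dfn}
A class $\theta$ on $\Mb_{0,n}(W,\beta)$ is \emph{tautological} if it is a polynomial, with rational coefficients, in classes of the form
\[
\psi_i,\qquad \ev_i^*\gamma,\qquad \ch_k(R\pi_*f^*\cL),
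\]
where $\psi_i$ is the cotangent class at the $i$-th marking, $\gamma$ is an algebraic class on $W$, and $\cL$ is a line bundle on $W$.
An \emph{operator of $W$ of class $\beta$} is an endomorphism of $T_{W,\QQ}$ of the form
\[
u\longmapsto \ev_{2*}\bigl(\ev_1^*u\cdot\theta\cap[\Mb_{0,n}(W,\beta)]^\vir\bigr),
\]
for some $n\geq 2$ and some tautological $\theta$.
We denote by $G_W\subset\End(T_{W,\QQ})$ the $\QQ$-algebra generated by the identity and the operators of all classes.
\end{dfn}

\subsection{Blow-ups}
Let $Y$ be a fourfold and let $b\colon X\to Y$ be the blow-up of a subvariety $Z$ of codimension at least two.
Let $j\colon E\hookrightarrow X$ be the exceptional divisor and $p\colon E\to Z$ its projection.
By the classical description of the cohomology of a blow-up, $b^*$ and $j_*p^*$ give an orthogonal decomposition of integral Hodge structures
\begin{equation}\label{classical}
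T_X=T_Y\oplus T_Z(-1).
\end{equation}
The second summand vanishes unless $Z$ is a surface with $p_g>0$.

\begin{nt}\label{ident}
Put $T=T_{X,\QQ}$.
For $F\in\{X,Y,Z\}$, we view $T_{F,\QQ}$ as a subspace of $T$ by \eqref{classical}, and write $e_F$ for the orthogonal projector onto it.
Thus $e_X=e_Y+e_Z=1$, and on $T$ we have $b_*=e_Y$ and $p_*j^*=-e_Z$.
A linear map $T_{F,\QQ}\to T_{F',\QQ}$ is regarded as an endomorphism of $T$ by precomposing it with $e_F$.
\end{nt}

\begin{lem}\label{line}
The projector $e_Z$ belongs to $G_X$.
\end{lem}

\begin{proof}
We may assume that $Z$ is a surface.
Let $\ell$ be the class of a fiber of $p$.
A stable map of class $\ell$ is contracted by $b$, so it has degree one onto a fiber.
It is unobstructed, since the fiber has normal bundle $\cO^{\oplus2}\oplus\cO(-1)$.
Hence $\Mb_{0,2}(X,\ell)=E\times_ZE$, and its virtual class is its fundamental class.
The operator given by $\theta=1$ is $j_*p^*p_*j^*=-e_Z$.
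\end{proof}

\section{Localization}\label{sec:loc}
We keep the blow-up $b\colon X\to Y$ and compare the operators of $X$ and $Y$.

\subsection{The twisted master space}
Let $L$ be a line bundle on $Y$, to be chosen later.
Compactify its total space to the bundle of lines $\PP(L\oplus\cO)$, and let $\CC^*$ act by scaling $L$.
Blowing up the copy of $Z$ in the zero section gives a fivefold with a $\CC^*$-action,
\[
\rho\colon B=\mathrm{Bl}_Z\,\PP(L\oplus\cO)\longrightarrow Y.
\]
Its exceptional divisor is $\widehat E=\PP(N_{Z/Y}\oplus L|_Z)$, with inclusion $\hat\jmath$ and projection $\hat p\colon\widehat E\to Z$.
We write $H^*_{\CC^*}(\mathrm{pt})=\QQ[\lambda]$.
There are three fixed components, which we identify with $X$, $Z$ and $Y$:
\begin{itemize}
\item the strict transform $X$ of the zero section, whose normal bundle is $b^*L(-E)$, of weight $1$;
\item the section $Z=\PP(L|_Z)$ of $\widehat E$, whose normal weights are $-1$ along $\widehat E$ and $1$ across it;
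\item the section at infinity $Y$, whose normal bundle is $L^{-1}$, of weight $-1$.
\end{itemize}
The closures of the one-dimensional orbits lie in fibers of $\rho$.
Over a point outside $Z$, the fiber is one such closure, joining $X$ to $Y$.
Over a point of $Z$, there are the lines in $\widehat E$ joining $X$ to $Z$, and one more curve joining $Z$ to $Y$.

\begin{lem}\label{lift}
Let $W\in\{X,Y\}$.
\begin{enumerate}
\item Algebraic classes and line bundles on $W$, with the trivial action, extend to equivariant algebraic classes and equivariant line bundles on $B$.
\item The map $H_2(W,\QQ)\to H_2(B,\QQ)$ is injective.
\item For every $u\in T$ there is a class $\hat u\in H^4_{\CC^*}(B)$ such that
\[
\hat u|_X=u,\qquad \hat u|_Y=e_Yu,\qquad \hat u|_Z=\lambda\, e_Zu.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The points whose orbit closure meets $W$ form an open subset of $B$, equivariantly isomorphic to the total space of $N_{W/B}$.
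To extend a cycle on $W$, pull it back to this open set and take its closure.
Applied to divisors, this also extends line bundles, which proves (1).
All of $H^2(W)$ is algebraic, so $H^2(B)\to H^2(W)$ is onto, and (2) follows.

For (3), write $u=b^*u_Y+j_*p^*u_Z$ and set $\hat u=\rho^*u_Y+\hat\jmath_*\hat p^*u_Z$.
The divisor $\widehat E$ meets $X$ transversally along $E$ and is disjoint from $Y$, which gives the first two restrictions.
The third is $u_Y|_Z+(\lambda+c_1(L))u_Z$.
Both $u_Y|_Z$ and $c_1(L)u_Z$ are transcendental classes of degree four on $Z$, so they vanish.
\end{proof}

Let $W\in\{X,Y\}$ and let $\theta$ be a tautological class on $\Mb_{0,n}(W,\beta)$.
In a polynomial expression for $\theta$, replace each $\gamma$ and each $\cL$ by an extension as in Lemma \ref{lift}, and read all classes equivariantly.
We obtain an equivariant class $\hat\theta$ on $\Mb_{0,n}(B,\beta)$ which restricts to $\theta$.
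The integral to be localized is
\begin{equation}\label{integral}
I(u,v)=\int_{[\Mb_{0,n}(B,\beta)]^\vir}\hat\theta\cdot\ev_1^*\hat u\cdot\ev_2^*\hat v\ \in\QQ[\lambda],
\qquad u,v\in T.
\end{equation}

\subsection{Fixed stable maps}
We first recall the localization formula of Graber--Pandharipande \cite{GP}; see \cite{MM,Fan} for its use with non-isolated orbits.

Let $f\colon C\to B$ be a $\CC^*$-fixed stable map of genus zero.
A finite cover of $\CC^*$ acts on $C$ and makes $f$ equivariant.
An irreducible component of $C$ either is fixed pointwise and maps to the fixed locus, or covers an orbit closure by $t\mapsto t^k$ and has no special points other than $0$ and $\infty$.
The \emph{weight} $w_\nu\in\QQ$ of a node $\nu$ is the sum of the weights of its two tangent lines.
Cut $C$ at all nodes of non-zero weight, and mark the resulting points.
The connected components are again fixed stable maps, which we call \emph{pieces}.
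They are the vertices of a tree whose edges are the cut nodes.

A node on an orbit cover has weight zero only if it lies over $Z$ and joins a cover of an orbit from $X$ to $Z$ to a cover of an orbit from $Z$ to $Y$.
There are therefore two kinds of pieces:
\begin{itemize}
\item an \emph{$F$-piece} is a stable map to a fixed component $F\in\{X,Y,Z\}$;
\item a \emph{chain} consists of one or two orbit covers in a fiber of $\rho$. Its two ends map to different fixed components, and it has no marking away from its ends.
\end{itemize}
Of two adjacent pieces, at least one is a chain.

The \emph{type} $\Gamma$ of $f$ records the tree, the distribution of the markings, the kind and curve class of each piece, and the fixed component and tangent weight at each marking of each piece.
A node of non-zero weight cannot be smoothed in a family of fixed maps, so the maps of type $\Gamma$ form an open and closed substack $\cF_\Gamma$ of the fixed locus.
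In the same way, each piece $s$ varies in an open and closed substack $\cF_s$ of the fixed locus of its own space of stable maps to $B$.
These stacks carry virtual classes and virtual normal bundles, given by the fixed and moving parts of the obstruction theory.
For an $F$-piece, $\cF_s=\Mb_{0,n_s}(F,\beta_s)$ has its usual virtual class, and $N_s^\vir=R\pi_*f^*N_{F/B}$.

The localization formula says that $[\Mb_{0,n}(B,\beta)]^\vir$ is, over $\QQ(\lambda)$, the sum over the finitely many types of the push-forwards of the classes
\begin{equation}\label{glue}
\frac{[\cF_\Gamma]^\vir}{e(N_\Gamma^\vir)}
=\frac{1}{|\mathrm{Aut}\,\Gamma|}\,\mathrm{gl}_*\left(
\prod_\nu\frac{\ev_\nu^*\,e(N_{F_\nu/B})}{w_\nu\lambda-\psi'_\nu-\psi''_\nu}
\cap\Delta^!\prod_s\frac{[\cF_s]^\vir}{e(N_s^\vir)}\right).
\end{equation}
Here $e(\cdot)$ is the equivariant Euler class, $\nu$ runs over the cut nodes, $F_\nu$ is the fixed component containing $f(\nu)$, and $\psi'_\nu,\psi''_\nu$ are the non-equivariant cotangent classes of the two branches.
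The map $\Delta$ is the product of the diagonals of the $F_\nu$, and $\mathrm{gl}$ is the gluing map from the corresponding fiber product of the $\cF_s$, which is \'etale of degree $|\mathrm{Aut}\,\Gamma|$ onto $\cF_\Gamma$.

The equality \eqref{glue} is the usual consequence of the normalization sequence, as in \cite[Section 4]{GP}.
Gluing at $\nu$ adds the smoothing line of the node to the virtual tangent complex, and subtracts $\ev_\nu^*TB$.
The smoothing line is moving, and the fixed part of $TB|_{F_\nu}$ is $TF_\nu$.
So the fixed parts of the obstruction theories are compatible over $\Delta$, which gives $\Delta^!$ by \cite[Proposition 5.10]{BF}, and the moving parts give the Euler classes.

\begin{lem}\label{path}
Let $A\subset\End(T)$ be a subalgebra containing $e_Y$ and $e_Z$, and let $\Gamma$ be a type.
Assume that, for each $F$-piece $s$ of $\Gamma$ with $F\in\{X,Y\}$, the algebra $A$ contains all operators of $F$ of class $\beta_s$.
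Then there is $\Psi_\Gamma\in A\otimes\QQ(\lambda)$ such that the contribution of $\Gamma$ to $I(u,v)$ equals $(\Psi_\Gamma u,v)$ for all $u,v\in T$.
\end{lem}

\begin{proof}
We first distribute the integrand over the pieces.
For an equivariant line bundle $\widehat\cL$ on $B$, the normalization sequence gives, in $K$-theory,
\[
\mathrm{gl}^*R\pi_*f^*\widehat\cL=\sum_sR\pi_{s*}f_s^*\widehat\cL-\sum_\nu\ev_\nu^*\widehat\cL .
\]
On a fixed component, $\widehat\cL$ is a line bundle times a character, and an equivariant algebraic class is a polynomial in $\lambda$ with algebraic coefficients.
For an $X$-piece or a $Y$-piece, $1/e(N_s^\vir)$ is a Laurent polynomial in $\lambda$ with tautological coefficients, because $N_{X/B}$ and $N_{Y/B}$ are line bundles.
Expanding also the node factors, we see that the product of $\hat\theta$ with \eqref{glue} is a $\QQ(\lambda)$-linear combination of cycles
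\[
\mathrm{gl}_*\Delta^!\prod_s\bigl(\theta_s\cap[\cF_s]^\vir\bigr),
\]
where each $\theta_s$ is an algebraic class, and is tautological if $s$ is an $X$-piece or a $Y$-piece.
It suffices to integrate $\ev_1^*\hat u\cdot\ev_2^*\hat v$ over one such cycle.

Let $s_1,\dotsc,s_k$ be the path in the tree from the piece carrying the first marking to the piece carrying the second.
A branch of the tree attached to $s_i$ at a node $\nu$ off this path involves neither $u$ nor $v$.
Its cycle pushes forward to an algebraic class $\gamma$ on $F_\nu$.
By the projection formula, we may delete the branch and multiply $\theta_{s_i}$ by $\ev_\nu^*\gamma$, which preserves the stated properties of $\theta_{s_i}$.

Now only the path is left.
It enters and leaves each $s_i$ at two distinct markings of that piece, which map to fixed components $F_{i-1}$ and $F_i$.
Pushing $\theta_{s_i}\cap[\cF_{s_i}]^\vir$ forward by these two evaluations gives an algebraic cycle on $F_{i-1}\times F_i$, and hence a map $\Phi_i\colon T_{F_{i-1},\QQ}\to T_{F_i,\QQ}$.
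Intersecting with the diagonals composes these correspondences.
By Lemma \ref{lift}(3) and Notation \ref{ident}, our integral is therefore
\[
\pm\lambda^a\,(\Phi_k\dotsm\Phi_1u,v),
\]
where the sign and $a\in\{0,1,2\}$ depend only on $F_0$ and $F_k$.

It remains to check that each $\Phi_i$ lies in $A$.
If $F_{i-1}$ or $F_i$ is $Z$, we may assume that $Z$ is a surface with $p_g>0$, since otherwise $\Phi_i=0$.
As $\Phi_i$ goes from middle cohomology to middle cohomology, only the part of the cycle of dimension $\delta=\frac12(\dim F_{i-1}+\dim F_i)$ contributes.
\begin{itemize}
\item For an $X$-piece or a $Y$-piece, $\Phi_i$ is an operator of class $\beta_{s_i}$, and lies in $A$ by assumption.
\item For a $Z$-piece of class zero, the cycle is supported on the diagonal and $\delta=2$, so $\Phi_i\in\QQ\,e_Z$.
\item For a $Z$-piece of non-zero class, the image of each evaluation map is a closed subset whose points all lie on rational curves.
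It has dimension at most one, because a surface with $p_g>0$ is not uniruled.
Transcendental classes restrict to zero on it, so $\Phi_i=0$.
\item For a chain, the cycle is supported on $F_{i-1}\times_YF_i$.
If the chain joins $X$ and $Y$, this is the graph of $b$ and $\delta=4$, so $\Phi_i\in\QQ\,e_Y$.
If it joins $X$ and $Z$, this is $E$ and $\delta=3$, so $\Phi_i\in\QQ\,e_Z$.
If it joins $Z$ and $Y$, this is the surface $Z$ and $\delta=3$, so $\Phi_i=0$.\qedhere
\end{itemize}
\end{proof}

\subsection{The blow-up formula}
\begin{pro}\label{compare}
Let $A\subset\End(T)$ be a subalgebra containing $e_Y$ and $e_Z$.
If $A$ contains all operators of one of the fourfolds $X$ and $Y$, then it contains all operators of the other.
\end{pro}

\begin{proof}
Call the other fourfold $W$.
We choose $L$ so that $N=N_{W/B}$ is nef.
If $W=Y$, take $L=\cO$.
If $W=X$, take $L$ such that $L\otimes\mathcal I_Z$ is globally generated; then $N=b^*L(-E)$ is globally generated.

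Fix an ample divisor $H$ on $B$.
Let $\Phi$ be the operator defined by a tautological class $\theta$ on a non-empty space $\Mb_{0,n}(W,\beta)$, of virtual dimension $d$.
We prove that $\Phi\in A$ by induction on the integer $H\cdot\beta\geq0$, for all $n$ and $\theta$ at once.

Since $T_{W,\QQ}\subset H^4(W)$, we may assume that $\theta$ and $\hat\theta$ are homogeneous of complex degree $d-4$.
The integrand in \eqref{integral} then has complex degree $d$.
The virtual dimension of $\Mb_{0,n}(B,\beta)$ is $d+m$, where
\[
m=1+c_1(N)\cdot\beta\geq1.
\]
So $I(u,v)$ is a polynomial in $\lambda$ of negative degree, that is, $I(u,v)=0$.

By Lemma \ref{lift}(2), the fixed maps with image in $W$ form exactly $\Mb_{0,n}(W,\beta)$.
Its virtual normal bundle $R\pi_*f^*N$ has rank $m$ and weight $\pm1$.
The integrand already has degree $d$, so only the leading term of the inverse Euler class matters, and this locus contributes $(\pm\lambda)^{-m}(\Phi u,v)$.

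Any other type $\Gamma$ with a $W$-piece also contains a chain, which has positive $H$-degree.
Its $W$-pieces thus have $H$-degree less than $H\cdot\beta$.
By the induction hypothesis and the assumption on $A$, Lemma \ref{path} applies to all the other types.
(When $\beta=0$ they have no $W$-piece, so the induction hypothesis is not needed.)
As the pairing on $T$ is non-degenerate, we get
\[
(\pm\lambda)^{-m}\,\Phi+\sum_\Gamma\Psi_\Gamma=0 .
\]
Hence $\Phi$ lies in $\End(T)\cap(A\otimes\QQ(\lambda))=A$.
\end{proof}

\begin{cor}\label{blowup}
Under the decomposition \eqref{classical}, we have $G_X=G_Y\oplus\QQ\,e_Z$.
\end{cor}

\begin{proof}
Proposition \ref{compare} with $A=G_Y\oplus\QQ\,e_Z$ gives one inclusion.
By Lemma \ref{line}, the algebra $G_X$ contains $e_Z$ and $e_Y=1-e_Z$, so we may also take $A=G_X$.
This gives the other inclusion.
\end{proof}

\begin{rem}
For $W=X$ and trivial $L$, we would have $m=1-E\cdot\beta$, and the vanishing argument would fail for all classes with $E\cdot\beta>0$.
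This is the reason for the twist.
\end{rem}

\section{Rational fourfolds}
\subsection{Decomposition of the lattice}
The next statement is \cite[Proposition 25]{Guere}, for our version of the algebra.

\begin{pro}\label{rational}
Let $X$ be a rational fourfold.
There are surfaces $S_1,\dotsc,S_r$ with $p_g>0$ and an orthogonal decomposition of integral Hodge structures
\[
T_X\simeq T_{S_1}(-1)\oplus\dotsb\oplus T_{S_r}(-1)
\]
such that $G_X$ is spanned by the projectors onto the summands.
\end{pro}

\begin{proof}
The conclusion holds for $\PP^4$, with $r=0$.
By weak factorization \cite[Theorem 0.1.1]{AKMW}, a rational fourfold is connected to $\PP^4$ by blow-ups and blow-downs of smooth projective varieties along smooth connected centers.
So it suffices to show that, for a blow-up $X\to Y$ with center $Z$, the conclusion holds for $X$ if and only if it holds for $Y$.

If it holds for $Y$, then it holds for $X$ by \eqref{classical} and Corollary \ref{blowup}.
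Suppose that it holds for $X$.
The idempotent $e_Z\in G_X$ acts on each summand by $0$ or $1$.
Hence $T_Y=T_X\cap\ker e_Z$ is the sum of the summands on which it acts by $0$, and $G_Y=e_YG_X$ is spanned by their projectors.
\end{proof}

\subsection{K3 surfaces}
We write $U$ for the hyperbolic plane.

\begin{lem}[Morrison \cite{Morrison}]\label{morrison}
For every surface $S$ with $p_g(S)=1$, there are a projective K3 surface $\Sigma$ and a Hodge isometry $T_S\simeq T_\Sigma$.
\end{lem}

\begin{proof}
Blowing up a point does not change $T_S$.
Since $p_g>0$, the minimal model of $S$ has $K^2\geq0$.
Blowing up $K^2$ points on it, we may assume that $K_S^2=0$.
The unimodular lattice $\Lambda=H^2(S,\ZZ)$ has $b^+=2p_g+1=3$ and $b^+-b^-=K_S^2-8\chi(\cO_S)=-16+8q$, where $q=h^{1,0}(S)$.
Its signature is thus $(3,19-8q)$.

We claim that $T_S$ embeds primitively in an even unimodular lattice of this signature.
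By Wu's formula $x^2\equiv K_S\cdot x \pmod 2$, the lattice $K_S^\perp$ is even, and it contains $T_S$ primitively.
If $K_S=0$ in $\Lambda$, we are done.
Otherwise $K_S$ is a multiple of a primitive isotropic vector $y$, and $K_S^\perp\simeq\ZZ y\oplus\Lambda'$, where $\Lambda'=y^\perp/\ZZ y$ is even and unimodular of signature $(2,18-8q)$.
This embeds primitively in $U\oplus\Lambda'$, as claimed.

Adding $q$ copies of the negative definite $E_8$ lattice, we embed $T_S$ primitively in an even unimodular lattice of signature $(3,19)$, which is the K3 lattice.
By surjectivity of the period map \cite[Theorem 7.4.1]{Huybrechts}, the image of the line $H^{2,0}(S)$ is the period of a marked complex K3 surface $\Sigma$.
No non-zero class of $T_{S,\QQ}$ is orthogonal to this line, so $\NS(\Sigma)=T_S^\perp$.
Since $T_S$ has exactly two positive directions, $\NS(\Sigma)$ contains a class of positive square.
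Hence $\Sigma$ is projective, and $T_\Sigma=T_S$ by primitivity.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a rational fourfold with $h^{3,1}(X)=1$, for instance a rational cubic, Gushel--Mukai or Verra fourfold.
There are a projective K3 surface $\Sigma$ and an isometry of integral Hodge structures $T_X\simeq T_\Sigma(-1)$.
\end{thm}

\begin{proof}
In Proposition \ref{rational} we have $p_g(S_1)+\dotsb+p_g(S_r)=h^{3,1}(X)=1$.
So $r=1$ and $p_g(S_1)=1$, and Lemma \ref{morrison} applies.
\end{proof}

\begin{rem}
For a cubic or Gushel--Mukai fourfold, $H^4(X,\QQ)_{\mathrm{van}}$ has dimension $22$ and is the sum of $T_{X,\QQ}$ and a space of Hodge classes.
If $X$ is rational, the isometry therefore extends to an isomorphism of $\QQ$-Hodge structures $H^4(X,\QQ)_{\mathrm{van}}\simeq H^2(\Sigma,\QQ)(-1)$, as in \cite{JG,BMP}.
The very general member of either family has $\operatorname{rk}T_X=22>\operatorname{rk}T_\Sigma$, so we also recover its irrationality \cite{KKPY,BMP}.
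\end{rem}

\begin{cor}\label{hassett}
Let $X$ be a rational cubic fourfold with hyperplane class $h$.
There are a primitive rank-two lattice of Hodge classes $K\subset H^4(X,\ZZ)$ containing $h^2$, a polarized K3 surface $\Sigma'$, and a Hodge isometry
\[
K^\perp\simeq H^2(\Sigma',\ZZ)_{\mathrm{prim}}(-1).
\]
\end{cor}

\begin{proof}
Addington and Thomas attach to $X$ a weight-two Hodge structure on the even unimodular lattice of signature $(4,20)$, with transcendental lattice $T_X(1)$.
They show that the conclusion holds if and only if its lattice $N_X$ of Hodge classes contains $U$; see \cite[Section 2 and Theorem 3.1]{AT}, together with \cite{Hassett}.

By Theorem \ref{main}, both $N_X$ and $U\oplus\NS(\Sigma)$ are orthogonal complements of a primitive copy of $T_\Sigma$ in an even unimodular lattice of signature $(4,20)$.
So they have the same signature and discriminant form.
These invariants determine an even indefinite lattice whose rank exceeds the minimal number of generators of its discriminant group by at least two \cite[Corollary 1.13.3]{Nikulin}.
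Hence $N_X\simeq U\oplus\NS(\Sigma)$.
\end{proof}

The last application is Gu\'er\'e's \cite[Corollary 28]{Guere}, and we follow his discriminant argument.

\begin{cor}\label{verra}
The very general Verra fourfold is not rational.
\end{cor}

\begin{proof}
Let $X\to\PP^2\times\PP^2$ be the double cover branched along a very general divisor of bidegree $(2,2)$, and let $M\subset H^4(X,\ZZ)$ be the pull-back of $H^4(\PP^2\times\PP^2,\ZZ)$.
We have $b_4(X)=24$, and $M$ spans the Hodge classes of degree four \cite[Section 2.1]{BGMP}.

The fourfold $X$ is a general quadric section of the projective cone over the Segre variety $\PP^2\times\PP^2$ with its vertex removed, which is a line bundle over $\PP^2\times\PP^2$.
By the Lefschetz theorem for general hyperplane sections of smooth quasi-projective varieties \cite[Part II, Section 1.2]{GM}, the map $H_4(X,\ZZ)\to H_4(\PP^2\times\PP^2,\ZZ)$ is onto.
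So $M$ is primitive.
Its form is twice a unimodular form of rank three.
Therefore $T_X=M^\perp$ has rank $21$ and discriminant group $(\ZZ/2\ZZ)^3$.

A projective K3 surface with $\operatorname{rk}T_\Sigma=21$ has Picard number one, so the discriminant group of $T_\Sigma$ is cyclic.
By Theorem \ref{main}, $X$ is not rational.
\end{proof}

\end{document}
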